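\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\X}[2]{\mathcal{X}_{#1,#2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gen}{\operatorname{genus}}

\title{Polynomial mixing of chord swaps by induction on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gross and \v{S}arkovi\'c that the chord swap chain on diagrams of a fixed genus mixes in polynomial time. The proof covers the state space by copies of the state space of one genus lower. For $n$ chords and genus $g<n/2$, it shows that the spectral gap is at least $(3n)^{-8g-4}$.
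\end{abstract}

\section{Introduction}

Number the sides of a $2n$-gon clockwise by $1,\ldots,2n$. A \emph{chord diagram} is a partition of the sides into $n$ pairs, called \emph{chords}. Gluing the two sides of each chord, so that the start of each side meets the end of the other, produces a closed orientable surface. If the vertices of the polygon fall into $V$ classes under this gluing, then by Euler's formula the genus of the surface is
\begin{equation}\label{eq:euler}
	g=\frac{n+1-V}{2}\,.
\end{equation}
We call this the genus of the diagram, and write $\X{n}{g}$ for the set of diagrams with $n$ chords and genus $g$.

A \emph{chord swap} removes two chords and pairs up their four sides in one of the two other ways. The \emph{swap graph} on $\X{n}{g}$ has an edge between any two of its diagrams that differ by a chord swap. Gross and \v{S}arkovi\'c \cite{GS} introduced the following walk on this graph.

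\begin{definition}
	Let $n\geq2$. The \emph{fixed genus chord swap chain} on $\X{n}{g}$ moves to each neighbour of its current state in the swap graph with probability $1/\bigl(4\binom n2\bigr)$, and otherwise stays in place. Its spectral gap is denoted by $\gamma_{n,g}$.
\end{definition}

The chain is lazy and symmetric, so the uniform distribution is stationary. The main theorem of \cite{GS} says that $\gamma_{n,g}\geq C_g\,n^{-1488g+616}$ whenever $g\geq1$ and $n>2g$, where $C_g>0$ depends only on $g$. We prove the following.

\begin{theorem}\label{thm:main}
	Let $g\geq1$ and $n>2g$. Then
	\[
		\gamma_{n,g}\geq(3n)^{-8g-4}\,.
	\]
\end{theorem}

Since $8g+4\leq1488g-616$ for all $g\geq1$, this contains their theorem, with $C_g=3^{-8g-4}$. In genus $1$, for instance, $n^{-872}$ improves to $n^{-12}$. As there are at most $(2n)^n$ diagrams, the usual bound on the mixing time in terms of the gap \cite[Theorem 12.4]{LP} gives

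\begin{corollary}
	For $g\geq1$ and $n>2g$, the chain has mixing time
	\[
		t_{\mathrm{mix}}(\varepsilon)\leq\Bigl\lceil(3n)^{8g+4}\Bigl(n\log(2n)+\log\frac1\varepsilon\Bigr)\Bigr\rceil\,.
	\]
\end{corollary}

The proof in \cite{GS} has two stages. The first establishes irreducibility by a case analysis, much of which concerns the extreme case $n=2g$. The second partitions the diagrams according to their families of parallel chords. It then combines a restriction-projection theorem, Cheeger's inequality, estimates on Catalan numbers, and Cohen's bound $\gamma_{n,0}\geq Cn^{-4}$ \cite{Cohen}.

We replace both stages by one induction. The diagrams of $\X{n}{g}$ that contain two prescribed crossing chords form an exact copy of $\X{n-2}{g-1}$, swaps included. There are only $\binom{2n}{4}$ such copies, and they cover $\X{n}{g}$. From a polynomial fraction of each copy, a single swap moves the crossing closer to the first four sides of the polygon. Hence each unit of genus costs only a polynomial factor in the gap, and irreducibility comes out of the same argument.

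Several ingredients are borrowed. The rule for cutting out two crossing chords is the handle step in the classification of surfaces (see e.g.\ \cite[Chapter 1]{Massey}). Moving a chord that joins adjacent sides is a device of \cite{GS}, and is the leaf translation that Caraceni and Stauffer \cite{CS} studied on plane trees. The irreducibility proof in \cite{GS} also removes crossing pairs inductively, in the special case where they occupy four consecutive sides. Bounding a gap by covering the state space with overlapping pieces goes back to Madras and Randall \cite{MR}. Finally, the genus $0$ case is Cohen's bound, which we reprove by Wilson's coupling \cite{Wilson}; that this coupling applies to Dyck paths is noted in \cite{CTY}.

Our exponent is still linear in $g$, so we do not settle the question, raised in \cite{GS}, of whether there is a polynomial bound that is uniform in the genus.

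\subsection*{Notation and layout}
We write a diagram as a word of length $2n$ in which two positions carry the same letter exactly when they form a chord; the names of the letters are immaterial. A chord swap then amounts to exchanging two different letters at two positions. Lower-case $p,q,r,x,y$ stand for letters, and $A,B,C,D,E$ for \emph{blocks} of consecutive letters, which may be empty. A \emph{leaf} is a block $xx$. Two chords $p,q$ \emph{cross} if their letters appear in the order $p\,q\,p\,q$. The empty word is a polygon with one vertex and no sides, and has genus $0$.

Section~\ref{sec:irr} contains the combinatorics, and Section~\ref{sec:gap} deduces Theorem~\ref{thm:main} from it.

\section{Irreducibility}\label{sec:irr}

This section describes how the swap graph in genus $g$ is assembled from swap graphs in genus $g-1$.

\begin{definition}
	Let $T$ be the set of integer quadruples $t=(i,j,k,l)$ with $1\leq i<j<k<l\leq2n$. Write $|t|=i+j+k+l$ and $t_0=(1,2,3,4)$. For $t\in T$, let $\F_t$ be the set of diagrams in $\X{n}{g}$ that contain the chords $\{i,k\}$ and $\{j,l\}$.
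\end{definition}

\begin{theorem}\label{thm:cover}
	Let $g\geq1$ and $n>2g$, and put $N=|\X{n-3}{g-1}|$.
	\begin{enumerate}
		\item[(i)] The sets $\F_t$ cover $\X{n}{g}$, and each induces a subgraph isomorphic to the swap graph on $\X{n-2}{g-1}$.
		\item[(ii)] For every $t\in T$ we have $0<|\F_t|\leq2n^2N$.
		\item[(iii)] For every $t\neq t_0$ there is $t'\in T$ with $|t'|<|t|$ such that $\F_t$ is joined to $\F_{t'}$ by $N$ pairwise disjoint edges of the swap graph.
	\end{enumerate}
\end{theorem}

In particular, if the swap graph on $\X{n-2}{g-1}$ is connected, then so is the one on $\X{n}{g}$. All that we need to know about the genus is contained in two classical rules.

\begin{claim}\label{claim:rules}
	For all diagrams of the indicated forms,
	\begin{align}
		\gen(A\,xx\,B)&=\gen(AB)\,,\label{eq:leaf}\\
		\gen(A\,p\,B\,q\,C\,p\,D\,q\,E)&=\gen(ADCBE)+1\,.\label{eq:cut}
	\end{align}
\end{claim}

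\begin{proof}
	View a block $A$ as a path along the polygon from a vertex $A^-$ to a vertex $A^+$, with $A^-=A^+$ if the block is empty.

	In \eqref{eq:leaf}, gluing $x$ identifies $A^+$ with $B^-$, which gives the polygon of $AB$, and leaves the vertex between the two $x$'s in a class of its own. So deleting the leaf lowers both $n$ and $V$ by $1$.

	In \eqref{eq:cut}, gluing $p$ and $q$ makes the identifications
	\[
		A^+\sim D^-,\qquad D^+\sim C^-,\qquad C^+\sim B^-,\qquad B^+\sim E^-\,.
	\]
	These join the five paths into the polygon of $ADCBE$, and the remaining chords make the same identifications in both diagrams. So $V$ is unchanged and $n$ drops by $2$. Both rules now follow from \eqref{eq:euler}.
\end{proof}

We call $ADCBE$ the \emph{cut} of the diagram along $p,q$. A nonempty diagram without crossings has a leaf, namely a chord whose two positions are closest together. The two rules therefore show that a diagram has genus $0$ exactly when it has no crossing. They also show that $\X{m}{h}$ is nonempty whenever $m\geq2h\geq0$.

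\begin{claim}\label{claim:count}
	If $m>2h\geq0$, then $|\X{m}{h}|\leq2m^2\,|\X{m-1}{h}|$.
\end{claim}

\begin{proof}
	We show by induction on $h$ that every $X\in\X{m}{h}$ has a chord whose deletion preserves the genus. For $h=0$ any chord will do. For $h\geq1$, cut $X$ along two crossing chords. The cut lies in $\X{m-2}{h-1}$ and $m-2>2(h-1)$, so the cut has such a chord $x$. Deleting $x$ commutes with cutting, so by \eqref{eq:cut} it preserves the genus of $X$ too.

	Thus every member of $\X{m}{h}$ arises from a member of $\X{m-1}{h}$ by inserting a chord, which can be done in at most $\binom{2m}{2}\leq2m^2$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
	Every diagram of positive genus has a crossing, so the sets $\F_t$ cover $\X{n}{g}$. The members of $\F_t$ have the form
	\[
		A\,p\,B\,q\,C\,p\,D\,q\,E\,,
	\]
	where the lengths of the five blocks are determined by $t$. Cutting along $p,q$ rearranges the other $2n-4$ positions in a way that depends only on $t$. By \eqref{eq:cut} it is a bijection from $\F_t$ to $\X{n-2}{g-1}$, and it commutes with swaps of chords other than $p,q$. This proves (i), and (ii) follows from Claim~\ref{claim:count} with $m=n-2$ and $h=g-1$.

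	For (iii), note that by this bijection and \eqref{eq:leaf}, exactly $N$ members of $\F_t$ have a leaf at any prescribed pair of consecutive positions of the cut. Since $t\neq t_0$, the blocks $A,B,C,D$ are not all empty.

	\paragraph{Case 1: one of $A,B,C,D$ has length at least $2$.}
	Fix such a block, and let $r\in\{p,q\}$ be the letter that follows it. Take the $N$ members of $\F_t$ in which this block ends with a leaf $xx$, and make the swap
	\[
		xx\,r\;\longrightarrow\;r\,xx\,.
	\]
	It preserves the genus by \eqref{eq:leaf}, and lowers one coordinate of $t$ by $2$.

	\paragraph{Case 2: each of $A,B,C,D$ has length at most $1$.}
	Fix one of them that has length $1$, and exchange its letter $x$ with the $p$ or $q$ that follows it. This moves $x$ to the front of the next block, and lowers one coordinate of $t$ by $1$. The cut changes as follows:
	\[
		\begin{array}{lrcl}
			A=x:\quad & x\,[DC]\,BE & \longrightarrow & [DC]\,x\,BE\,,\\
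			B=x:\quad & AD\,[C]\,x\,E & \longrightarrow & AD\,x\,[C]\,E\,,\\
			C=x:\quad & A\,[D]\,x\,BE & \longrightarrow & A\,x\,[D]\,BE\,,\\
			D=x:\quad & A\,x\,[CB]\,E & \longrightarrow & A\,[CB]\,x\,E\,.
		\end{array}
	\]
	In each line, $x$ jumps over the bracketed block, which has length at most $2$.
	\begin{itemize}
		\item If that block is empty, take any $N$ members of $\F_t$. The cut does not change.
		\item If it has one letter, take the $N$ members in which that letter is also $x$. Again the cut does not change.
		\item If it has two letters, take the $N$ members in which it is a leaf. By \eqref{eq:leaf}, the genus of the cut does not change.
	\end{itemize}
	By \eqref{eq:cut}, the swap preserves the genus of all the chosen diagrams.

	In both cases we have sent $N$ members of $\F_t$ into a single $\F_{t'}$ with $|t'|<|t|$. We did so by exchanging the letters at two fixed positions, so the images are distinct. Moreover, $t$ and $t'$ differ in exactly one coordinate, so $\F_t\cap\F_{t'}=\emptyset$. The $N$ edges are therefore pairwise disjoint.
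\end{proof}

\section{Spectral gap lower bound}\label{sec:gap}

For $f:\X{n}{g}\to\mathbb{R}$, let $\bar f$ be its average and let
\[
	\D(f)=\sum_{\{X,Y\}}\bigl(f(X)-f(Y)\bigr)^2\,,
\]
where the sum runs over the edges of the swap graph. Let $K_{n,g}$ be the least $K\geq1$ such that
\[
	\sum_{X\in\X{n}{g}}\bigl(f(X)-\bar f\bigr)^2\leq K\,\D(f)\qquad\text{for all }f\,,
\]
with $K_{n,g}=\infty$ if there is none. The variational formula for the spectral gap gives
\begin{equation}\label{eq:gap}
	\gamma_{n,g}\geq\frac{1}{4\binom n2K_{n,g}}\geq\frac{1}{2n^2K_{n,g}}\,.
\end{equation}
The induction step and the base case are the following two propositions.

\begin{proposition}\label{prop:step}
	If $g\geq1$ and $n>2g$, then $K_{n,g}\leq800\,n^8K_{n-2,g-1}$.
\end{proposition}

\begin{proposition}\label{prop:base}
	If $m\geq1$, then $K_{m,0}\leq m^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
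	The condition $n>2g$ is preserved when $(n,g)$ is replaced by $(n-2,g-1)$. We may therefore apply Proposition~\ref{prop:step} $g$ times, and then Proposition~\ref{prop:base} with $m=n-2g$, to get $K_{n,g}\leq800^gn^{8g+2}$. Since $2\cdot800^g\leq3^{8g+4}$, the theorem follows from \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
	Put $K=K_{n-2,g-1}$, which we may assume is finite. Fix $f:\X{n}{g}\to\mathbb{R}$, and let $\mu_t$ be its average over $\F_t$. By Theorem~\ref{thm:cover}(i),
	\begin{equation}\label{eq:inside}
		\sum_{X\in\F_t}\bigl(f(X)-\mu_t\bigr)^2\leq K\,\D(f)\qquad\text{for every }t\in T\,.
	\end{equation}
	Let $t\neq t_0$, and take $t'$ and the edges $\{X_s,Y_s\}$, $s=1,\ldots,N$, from Theorem~\ref{thm:cover}(iii), with $X_s\in\F_t$ and $Y_s\in\F_{t'}$. For each $s$,
	\[
		\mu_t-\mu_{t'}=\bigl(\mu_t-f(X_s)\bigr)+\bigl(f(X_s)-f(Y_s)\bigr)+\bigl(f(Y_s)-\mu_{t'}\bigr)\,.
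	\]
	The edges are disjoint, so the triangle inequality in $\mathbb{R}^N$ and \eqref{eq:inside} give
	\[
		\sqrt N\,|\mu_t-\mu_{t'}|\leq\sqrt{K\D(f)}+\sqrt{\D(f)}+\sqrt{K\D(f)}\leq3\sqrt{K\D(f)}\,.
	\]
	Since $|t|\leq8n$, repeating the step $t\mapsto t'$ leads to $t_0$ within $8n$ steps. Hence $N(\mu_t-\mu_{t_0})^2\leq576\,n^2K\D(f)$ for all $t$. Together with \eqref{eq:inside} and Theorem~\ref{thm:cover}(ii), this gives
	\[
		\sum_{X\in\F_t}\bigl(f(X)-\mu_{t_0}\bigr)^2
		=\sum_{X\in\F_t}\bigl(f(X)-\mu_t\bigr)^2+|\F_t|\,(\mu_t-\mu_{t_0})^2
		\leq1153\,n^4K\D(f)\,.
	\]
	There are $\binom{2n}{4}\leq\frac23n^4$ sets $\F_t$, and they cover $\X{n}{g}$. As the average $\bar f$ minimizes the sum of squared deviations,
	\[
		\sum_{X\in\X{n}{g}}\bigl(f(X)-\bar f\bigr)^2
		\leq\sum_{t\in T}\sum_{X\in\F_t}\bigl(f(X)-\mu_{t_0}\bigr)^2
		\leq800\,n^8K\D(f)\,.\qedhere
	\]
\end{proof}

Up to the constant, Proposition~\ref{prop:base} is the bound of Cohen that is used as an input in \cite{GS}. We include Wilson's argument for it so that the paper is self-contained.

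\begin{proof}[Proof of Proposition~\ref{prop:base}]
	The case $m=1$ is trivial, so let $m\geq2$. Identify a non-crossing diagram with the Dyck path $h:\{0,\ldots,2m\}\to\mathbb{Z}_{\geq0}$ that steps up at the first occurrence of each letter and down at the second. Raising a valley of $h$ to a peak replaces a block $xAx\,yBy$ by $xA\,yy\,Bx$, which is a chord swap.

	Consider the auxiliary chain that picks $i\in\{1,\ldots,2m-1\}$ uniformly and, according to a fair coin, resets $h(i)$ to its largest or smallest admissible value. These values are
	\[
		\min\{h(i-1),h(i+1)\}+1\qquad\text{and}\qquad\bigl|\max\{h(i-1),h(i+1)\}-1\bigr|\,.
	\]
	This chain is symmetric. Each of its moves is a chord swap and has probability $1/(2(2m-1))$.

	Run the chain from all starting paths with the same $i$ and the same coin. The pointwise order is preserved, because $u\mapsto|u-1|$ is non-decreasing on the non-negative integers of a fixed parity. Given $i$, the mean of the new $h(i)$ is
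	\[
		\tfrac12\bigl(h(i-1)+h(i+1)\bigr)+\mathbf{1}_{\{h(i-1)=h(i+1)=0\}}\,.
	\]
	If $h\leq h'$, the indicator for $h'$ is at most the one for $h$. So for $d=h'-h$, the mean of the new $d(i)$ is at most $\frac12(d(i-1)+d(i+1))$. Set
	\[
		\theta=\frac{\pi}{2m}\,,\qquad\Phi=\sum_{i=1}^{2m-1}d(i)\sin(i\theta)\,,\qquad\delta=\frac{1-\cos\theta}{2m-1}\,.
	\]
	Both $d(i)$ and $\sin(i\theta)$ vanish at $i=0$ and $i=2m$, and $\sin((i-1)\theta)+\sin((i+1)\theta)=2\cos\theta\sin(i\theta)$. It follows that the expectation of $\Phi$ after one step is at most $(1-\delta)\Phi$.

	Apply this to the copies started from the lowest and highest paths. They enclose all the others, and $\Phi\geq\sin\theta$ as long as they differ. Hence any two copies differ at time $s$ with probability $O((1-\delta)^s)$ as $s\to\infty$. An eigenfunction $\varphi$ with eigenvalue $\lambda$ thus satisfies $|\lambda|^s|\varphi(h)-\varphi(h')|=O((1-\delta)^s)$ for all $h,h'$, so $\lambda\leq1-\delta$ unless $\varphi$ is constant. The auxiliary chain therefore has gap at least $\delta$, and for every $f$,
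	\[
		\sum_{X\in\X{m}{0}}\bigl(f(X)-\bar f\bigr)^2\leq\frac{\D(f)}{2(2m-1)\delta}=\frac{\D(f)}{4\sin^2(\theta/2)}\leq m^2\,\D(f)\,,
	\]
	where the last step uses $\sin(\theta/2)\geq\theta/\pi=1/(2m)$.
\end{proof}

\end{document}
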